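# Electric correlators of toroidal Temperleyan dimers under the invariance principle alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubédat and Gheissari proved that the two periods of the height function of a Temperleyan dimer model on a torus converge in law, assuming only that the underlying random walk converges to Brownian motion. They conjectured that the whole height function then converges to the compactified free field. Under their hypothesis alone, we find the joint asymptotics of the periods and of all electric correlators with complex charges in the strip $|\Im t|<\pi$. This proves the conjecture for correlation functions of every order. For convergence as a random distribution, we give a counterexample to the conjecture, and a necessary and sufficient condition for convergence with all moments.

## 1. Introduction

### 1.1 Setting

Let $\Sigma=\mathbb C/(\mathbb Z+\tau\mathbb Z)$ with $\Im\tau>0$, and write $z=x_1+\tau x_2$. Let $\Gamma=\Gamma_\delta$ be a finite graph embedded in $\Sigma$ whose faces are discs. Its oriented edges carry weights $c(e)\ge0$, not necessarily symmetric, which define an irreducible random walk.

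The Temperleyan graph $\mathcal G$ is the superposition of $\Gamma$ and its dual, drawn with polygonal edges. Its black vertices are the vertices and faces of $\Gamma$, and its white vertices are the edges of $\Gamma$. The half-edge leaving a vertex along $e$ has weight $c(e)$, and dual half-edges have weight $1$. A perfect matching $\mathfrak m$ of $\mathcal G$ is sampled with probability proportional to the product of its weights.

The mesh $\delta\to0$ is the largest diameter of a face of $\Gamma$, lifted to $\mathbb C$. Our only hypothesis is the invariance principle.

**(IP)** If vertices $v_\delta$ tend to $v$, then the lifted walk from $v_\delta$, stopped on leaving any fixed ball around $v$, converges in law, up to time change, to Brownian motion from $v$ stopped in the same way.

This is the hypothesis of [DG, §2.2]. There it is stated for one starting point and observed not to depend on that point. Under (IP), small edges imply small faces.

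For an oriented polygonal curve $\gamma$ and an edge $bw$ of $\mathcal G$, let $n_\gamma(bw)$ count the crossings of $bw$ by $\gamma$, with sign $+$ when the black end $b$ is on the left and $-$ otherwise. Put
$$H_\gamma=\sum_{bw\in\mathfrak m}n_\gamma(bw).$$
This is deterministic when $\gamma$ is closed and contractible. Hence $h(z)-h(z')=H_\gamma-\mathbb EH_\gamma$, for $\gamma$ running from $z'$ to $z$, defines the centred height function on the universal cover.

Let $P=(P_1,P_2)\in\mathbb Z^2$ be the height change of [DG], given by $H_\gamma$ for suitable cycles in the classes $1$ and $\tau$. Write
$$h=\varphi+x_1(P_1-\mathbb EP_1)+x_2(P_2-\mathbb EP_2).$$
The *scalar component* $\varphi=\varphi_\delta$ is a function on $\Sigma$, which we normalise to have zero average.

Let $G$ be the mean-zero solution of $-\pi\Delta G=\delta_0-1/\Im\tau$, so that $G(z)=-\frac1{2\pi^2}\log|z|+O(1)$. The *compactified free field* is the independent pair $(P_\infty,\Phi)$, where $\Phi$ is the centred Gaussian field with covariance $G(z-w)$ and
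$$\mathbb P(P_\infty=k)\propto\exp\Big(-\frac{\pi|k_2-\tau k_1|^2}{2\Im\tau}\Big),\qquad k\in\mathbb Z^2 .$$

### 1.2 Previous results

* **Periods.** Dubédat and Gheissari [DG] proved that (IP) implies $P\to P_\infty$ in law. They conjectured that (IP) implies convergence of the height function to the compactified free field. The periods were also found for the hexagonal lattice in [BdT] and for periodic graphs in [KSW].
* **Isoradial graphs.** Dubédat [D] proved convergence to the compactified free field for Temperleyan isoradial graphs. For such graphs in the plane he also found the asymptotics of the electric correlators $\mathbb E\exp(\sum t_jh(z_j))$ with imaginary $t_j$.
* **General graphs.** The strongest universality theorem known to me is due to Berestycki, Laslier and Ray [BLR1, BLR2], building on [BLR0]. They prove that the height function converges as a distribution to a universal limit, on general Riemann surfaces. The limit is identified on the torus by [D]; for other surfaces see Basok [B]. Besides (IP), they assume a uniform crossing estimate at every scale down to the mesh, bounded vertex density, and bounded winding of edges.

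### 1.3 New results

**Theorem 1.** *Assume (IP). Fix $L>1$ and let $\mathcal T=\{t:|\Re t|\le L,\ |\Im t|\le\pi-1/L\}$. For small $\delta$ there are non-vanishing functions $C_\delta(z,t)$, holomorphic in $t\in\mathcal T$ with $C_\delta(z,0)=1$, such that for every $n\ge0$*
$$\frac{\mathbb E\exp\big(\alpha\cdot P+\sum_{j=1}^n t_j\varphi(z_j)\big)}{\prod_{j=1}^n C_\delta(z_j,t_j)}
=\mathbb E\big[e^{\alpha\cdot P_\infty}\big]\exp\Big(\sum_{j<k}t_jt_kG(z_j-z_k)\Big)+o(1).$$
*The error is uniform over $\alpha\in\mathbb C^2$ with $|\alpha|\le L$, over $t_j\in\mathcal T$ with $\sum t_j=0$, and over points $z_j$ at mutual distance at least $1/L$.*

The theorem of [DG] is the case $n=0$, $\alpha\in i\mathbb R^2$. Heights are integers up to a deterministic shift, so charges are naturally defined modulo $2\pi i$. The strip $|\Im t|<\pi$ is therefore the interior of a full fundamental domain.

The one-point factors $C_\delta$ are not universal. They cancel in the next statement, which proves the conjecture of [DG] for correlation functions.

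**Corollary 2.** *Assume (IP). Let $z_1,z_1',\dots,z_n,z_n'$ stay at mutual distance bounded below, and put*
$$X_j=\varphi(z_j)-\varphi(z_j'),\qquad G_{jk}=G(z_j-z_k)-G(z_j-z_k')-G(z_j'-z_k)+G(z_j'-z_k').$$
*Uniformly in the points, and locally uniformly in $\alpha\in\mathbb C^2$ and $|\Im t_j|<\pi$,*
$$\frac{\mathbb E\,e^{\alpha\cdot P+\sum t_jX_j}}{\prod_j\mathbb E\,e^{t_jX_j}}=\mathbb E\big[e^{\alpha\cdot P_\infty}\big]\,e^{\sum_{j<k}t_jt_kG_{jk}}+o(1),$$
$$\mathbb E\big[e^{\alpha\cdot P}X_1\cdots X_n\big]=\mathbb E\big[e^{\alpha\cdot P_\infty}\big]\sum_{\text{pairings}}\ \prod_{\{j,k\}}G_{jk}+o(1).$$

To my knowledge, no limit theorem for $\varphi$ was known under (IP) alone, and Theorem 1 is new even under the assumptions of [BLR1, BLR2].

The remaining two results concern convergence as a distribution. Integrals over $\Sigma$ use normalised area. Cut $\Sigma$ into $N^2$ cells $Q$ along the grid $x_1,x_2\in N^{-1}\mathbb Z$, and put
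$$V_N(f)=\Big(\sum_Q\Big(\int_Qf\varphi\Big)^2\Big)^{1/2}.$$

**Theorem 3.** *Under (IP), the following are equivalent.*

1. *For every bounded measurable real $f$, all joint moments of $(P,\int f\varphi)$ converge to those of $(P_\infty,\int f\Phi)$. In particular these vectors converge in law.*
2. *For every such $f$ and every $p<\infty$, $\ \lim_{N\to\infty}\limsup_{\delta\to0}\mathbb E[V_N(f)^p]=0$.*

Condition 2 excludes a white noise component. Such a component can occur.

**Theorem 4.** *Let $\tau=i$ and $\varsigma>0$. There are graphs with unit weights and degrees at most $6$, satisfying (IP), such that $\int f\varphi\to\int f(\Phi+\varsigma W)$ in law for every smooth real mean-zero $f$. Here $W$ is a white noise independent of $\Phi$. There are also such graphs for which $\int f\varphi$ is not tight for any such $f\neq0$.*

Thus the distributional conclusion of [BLR1, BLR2] fails under (IP) alone, although the correlation functions at distinct points converge. All our results concern the torus only.

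### 1.4 Method

We differentiate twisted Kasteleyn determinants, following [D], and compute traces through Poisson operators, in the spirit of [DG]. The theorem of [DG] is used once, to fix the law of $P$.

The difficulty is that (IP) says nothing about the graph at microscopic distance from a point $z_j$. Section 3 controls that region by exact consequences of total positivity, valid on every planar graph. Removing a twist from a determinant by a path from the puncture to the boundary is a familiar device; see [KW]. For total positivity of networks on a cylinder, see [LP].

## 2. Tools

Heights are evaluated at points off the edges of $\mathcal G$. We move circles and polygonal curves by $o(1)$, keeping centres and endpoints fixed, so that they avoid the vertices of $\mathcal G$ and cross its edges transversally. Statements that use (IP) hold for small $\delta$.

We use three classical theorems.

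**Fomin's identity** [F]. Consider a Markov chain, possibly with killing, with starting points $v_1,\dots,v_m$ and absorbing states $y_1,\dots,y_m$. Then
$$\det\big(\mathbb P^{v_i}(\text{end at }y_j)\big)=\sum_\pi\operatorname{sgn}(\pi)\,p_\pi,$$
where $p_\pi\ge0$, and $p_\pi=0$ unless the chain has vertex-disjoint paths from the $v_i$ to the $y_{\pi(i)}$.

**Edrei's theorem** [E]. Let $(a_k)_{k\in\mathbb Z}$ be summable and not identically zero, and suppose that all minors of $(a_{j-i})$ are nonnegative. Then $\sum a_k\lambda^k$ extends meromorphically to $\mathbb C\setminus\{0\}$, with only negative zeros and positive poles.

**Stieltjes' theorem.** If $(a_{i+j})_{i,j\ge0}$ and $(a_{i+j+1})_{i,j\ge0}$ are positive semidefinite, then $a_k=\int u^k\,d\mu(u)$ for a positive measure $\mu$ on $[0,\infty)$.

We also need two standard consequences of (IP); compare [YY].

**Lemma 5.** *(a) A nonnegative discrete harmonic function on $B(z,3r)$ satisfies $\max\le C\min$ on $B(z,2r)$, with $C$ absolute, once $\delta<\delta(r)$.*

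*(b) A locally bounded sequence of discrete harmonic functions has a subsequence converging locally uniformly to a harmonic function.*

*Proof.* By the maximum principle, each vertex $v\in B(z,2r)$ is joined to the complement of $B(z,5r/2)$ by a path on which $U\ge U(v)$. By (IP), the walk from any $v'\in B(z,2r)$ surrounds $B(z,2r)$ before leaving $B(z,5r/2)$ with probability at least $1/C$. It then meets that path, so $U(v')\ge U(v)/C$ by optional stopping. This proves (a).

Applying (a) on any fixed number of scales gives asymptotic equicontinuity. Limits have the mean value property by (IP), which proves (b). ∎

## 3. Twisted harmonic functions near a puncture

Let $z$ lie in a face of $\mathcal G$, and let $o$ be the vertex of $\Gamma$ on that face. Let $D$ be a disc of radius $R$ centred at $z$.

An *exit* is an oriented edge of $\Gamma$ that starts in $D$ and meets $\partial D$. We treat each exit as a separate absorbing state, placed where the edge first meets $\partial D$.

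Lift everything to the universal cover of $\overline D\setminus\{z\}$. Let $T$ be the counterclockwise deck transformation, and let $Y$ be the set of lifted exits with argument $\theta\in[0,2\pi)$.

A function $U$ on lifted vertices and exits is *$\lambda$-harmonic* if it is harmonic at every vertex and $U\circ T=\lambda U$. It is *pinned* if it vanishes at the lifts of $o$.

Choose one lift of each vertex. Then $\lambda$-harmonicity is a finite system $(I-Q_\lambda)U=B_\lambda(U|_Y)$, whose entries are Laurent polynomials in $\lambda$. Put $d(\lambda)=\det(I-Q_\lambda)$ and $\Pi_\lambda=(I-Q_\lambda)^{-1}B_\lambda$. The matrix $\Pi_\lambda$ is rational in $\lambda$, and near the unit circle
$$\Pi_\lambda g(v)=\sum_{k\in\mathbb Z}\sum_{y\in Y}\lambda^k\,\mathbb P^v(\text{exit at }T^ky)\,g(y).$$

Let $\Lambda=\mathbb C\setminus(-\infty,0]$. In this section all constants are uniform for $\lambda$ in compact subsets of $\Lambda$.

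**Lemma 6.** *For $\lambda\in\Lambda$ and $g\in\mathbb C^Y$ there is a unique pair consisting of a number $\ell_\lambda(g)$ and a pinned $\lambda$-harmonic function $U$ with $U|_Y=g-\ell_\lambda(g)$. Both are holomorphic in $\lambda$. Moreover $\ell_\lambda(1)=1$, the functional $\ell_\lambda$ is a probability measure for $\lambda>0$, and*
$$|\ell_\lambda(g)|\le C\|g\|_\infty,$$
*with $C$ independent of the graph and of the disc.*

*Proof.* Put $N_\lambda(g)=d(\lambda)\Pi_\lambda g(o)$. The linear system for $(U,\ell)$ has determinant $\pm N_\lambda(1)$. When this is nonzero, $\ell_\lambda(g)=N_\lambda(g)/N_\lambda(1)$. We show that
$$N_\lambda(g)\ne0\quad\text{for }\lambda\in\Lambda\text{ and strictly positive }g. \tag{3.1}$$

*Positive $\lambda$.* The cofactor expansion gives
$$N_\lambda(g)=\sum_\pi p(\pi)\,\lambda^{k(\pi)}g(y(\pi))\,d_\pi .$$
Here $\pi$ ranges over self-avoiding paths from $o$ to an exit, $p(\pi)$ is the product of its transition probabilities, and its lift ends at $T^{k(\pi)}y(\pi)$. The factor $d_\pi$ is the principal minor of $I-Q_\lambda$ on the vertices off $\pi$.

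A cycle disjoint from $\pi$ cannot wind around $z$. So $d_\pi$ equals its value at $\lambda=1$, which is positive. This proves (3.1) for $\lambda>0$, and shows that $\ell_\lambda$ is then a probability measure.

*Non-real $\lambda$.* Fix a path $\pi$ with $p(\pi)>0$ and vertices $o=v_1,\dots,v_m$. For $j\in\{i-1,i\}$, let $f_{i,j}(\lambda)=\sum_k a_k\lambda^k$ be the analogue of $\Pi_\lambda g(v_i)$ for the walk killed on visiting a lift of $v_1,\dots,v_j$ at a positive time. The sequence $(a_k)$ is summable and nonzero.

The lifts of $v_i$ are joined to the puncture by disjoint curves, running back along $\pi$, which these walks cannot cross. Disjoint paths from lifts of $v_i$ to exits therefore preserve order. By Fomin's identity, the minors of the corresponding matrix of exit probabilities are nonnegative. By multilinearity in the columns, so are the minors of the Toeplitz matrix of $(a_k)$. Edrei's theorem shows that $f_{i,j}$ has no non-real zeros or poles.

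Let $d_i$ be the principal minor of $I-Q_\lambda$ off $\{v_1,\dots,v_i\}$. Decomposing at the last visit to a lift of $v_i$, and using Cramer's rule, gives $f_{i,i-1}/f_{i,i}=d_i/d_{i-1}$. The product over $i$ is $d_\pi/d(\lambda)$, so $d$ has no non-real zero. Since $N_\lambda(g)=d(\lambda)f_{1,0}(\lambda)$, this proves (3.1).

*The bound.* Let $0\le g\le1$. Applying (3.1) to $g+a$ for $a>0$ shows that $\ell_\lambda(g)$ is never a negative real number. Hence $\sqrt{1+\ell_\lambda(g)}$ is holomorphic on $\Lambda$, has positive real part, and lies in $[1,\sqrt2]$ at $\lambda=1$. Such functions are uniformly bounded on compact subsets of $\Lambda$. General $g$ follows by linearity. ∎

For $|\lambda|\neq1$, the weight $\lambda^k$ need not be integrable under the exit law. For pinned functions, the next lemma bounds the contribution of large windings by their unweighted probability.

**Lemma 7.** *Let $v$ be the starting vertex of an exit in $Y$. Write $T^ky$, with $y\in Y$, for the exit reached by the walk from $v$. If $U$ is pinned and $\lambda$-harmonic, then*
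$$\Big|U(v)-\mathbb E^v\big[U(T^ky);\,|k|\le1\big]\Big|\le C\,\mathbb P^v(|k|\ge2)\max_Y|U|,$$
*with $C$ independent of the graph and of the disc.*

*Proof.* Put $p_y(k)=\mathbb P^v(\text{exit at }T^ky)$. For $i,j\ge0$,
$$p_y(i+j+2)=\mathbb P^{T^{-i}v}(\text{exit at }T^{j+2}y).$$
The starting points are attached to the boundary at arguments below $2\pi$, and the targets have arguments at least $4\pi$. Disjoint paths between them must be nested. By Fomin's identity, all minors of this Hankel matrix are nonnegative.

Stieltjes' theorem now gives $p_y(k+2)=\int u^k\,d\mu_y(u)$ for $k\ge0$. The sequence decays exponentially and has a rational generating function, so $\mu_y$ has finite support in $[0,1)$. The same argument applies to negative windings. Therefore
$$\Pi_\lambda g(v)=\sum_{|k|\le1,\ y}\lambda^kp_y(k)g(y)+\sum_u\frac{\lambda^2\mu^u(g)}{1-\lambda u}+\sum_u\frac{\lambda^{-2}\nu^u(g)}{1-u/\lambda}. \tag{3.2}$$
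The sums run over finitely many $u\in[0,1)$. The $\mu^u,\nu^u$ are positive measures on $Y$ of combined mass $\mathbb P^v(|k|=2)$.

By Lemma 6, the function $\Pi_\lambda g(v)-\ell_\lambda(g)\Pi_\lambda1(v)$ has no pole in $\Lambda$. For $u>0$, the vanishing of its residue at $\lambda=1/u$ gives $\mu^u(g)=\ell_{1/u}(g)\mu^u(1)$. Hence
$$\big|\mu^u\big(g-\ell_\lambda(g)\big)\big|=\mu^u(1)\,|\ell_{1/u}(g)-\ell_\lambda(g)|\le C\mu^u(1)\,|1-\lambda u|\,\|g\|_\infty .$$
When $|1-\lambda u|$ is small, the inequality follows from Lemma 6 and Cauchy's estimate. Otherwise it follows because $\ell_{1/u}$ is a probability measure. The resulting bound is immediate for $u=0$, and the terms $\nu^u$ are treated in the same way.

Apply (3.2) to $g-\ell_\lambda(g)$. This proves the lemma away from the poles of $\Pi_\lambda$, and continuity in $\lambda$ extends it to those poles. ∎

**Lemma 8.** *Assume (IP) and fix $0<r<R$. Every pinned $\lambda$-harmonic function satisfies*
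$$|U(v)|\le C(r/R)\max_Y|U|$$
*at lifted vertices $v$ with $|v-z|\ge r$ and argument in $[0,2\pi]$.*

*Proof.* Let $D'=B(z,\rho R)$, with $\rho\in(1/2,1)$ to be chosen. Give each exit of $D'$ the value of $U$ at its terminal vertex. Then $U$ is also pinned and $\lambda$-harmonic in $D'$.

Let $\mathcal A$ consist of the lifted exits of $D$, the lifted vertices in $D\setminus D'$, and the starting vertices of lifted exits of $D'$. Let $m$ be the maximum of $|U|$ over the elements of $\mathcal A$ with argument in $[0,2\pi]$.

Start the walk from such a vertex $v$ and divide it into *moves*. From outside $D'$, a move is one step. From inside $D'$, a move lasts until the walk has traversed an exit of $D'$. Call a move of the second kind *long* if $|k|\ge2$ in the sense of Lemma 7 for $D'$, after applying a suitable power of $T$.

Every move ends in $\mathcal A$. A long move changes the argument by more than $\pi$, and any other move changes it by less than $5\pi$.

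Stop after the first move that is long, or reaches an exit of $D$, or ends at an argument more than $1$ away from that of $v$. Apply harmonicity or Lemma 7 at each move and sum the errors. Only a bounded range of arguments occurs, so
$$|U(v)|\le C\max_Y|U|+Cm\,\mathbb P^v(\text{the argument changes by more than $1$ up to the exit from }D),$$
with $C$ independent of $\rho$.

By (IP), we can choose $\rho$ so close to $1$ that the last probability is at most $1/(2C)$ for small $\delta$. By Brownian scaling, $\rho$ does not depend on $R$. Thus $m\le2C\max_Y|U|$. This bounds $U$ outside $D'$ and on the exits of $D'$. Repeating the argument finitely many times reaches radius $r$. ∎

We next identify the limit of pinned functions. Write $\lambda=e^{2\pi is}$ with $|\Re s|<1/2$, and let $\zeta=(u-z)/R$ be the rescaled coordinate on the cover. For $g\in C[0,2\pi]$, put
$$\ell(g)=\frac{\int_0^{2\pi}e^{-is\theta}g(\theta)\,d\theta}{\int_0^{2\pi}e^{-is\theta}\,d\theta}.$$
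Let $c_k$ be the Fourier coefficients of $e^{-is\theta}(g-\ell(g))$, so that $c_0=0$, and set
$$U_g=\sum_{k\ge1}\big(c_k\zeta^{k+s}+c_{-k}\bar\zeta^{\,k-s}\big). \tag{3.3}$$

**Proposition 9.** *Assume (IP). Suppose that $z_\delta\to z$, that $s_\delta\to s$ with $|\Re s|<1/2$, and that $\max_Y|g_\delta-g|\to0$. Then the pinned functions $U_\delta$ of Lemma 6 converge to $U_g$, locally uniformly on the cover of $D\setminus\{z\}$.*

*Proof.* By Lemmas 6 and 8 we may take $g_\delta=g$. Along any convergent sequence of lifted vertices, the values of $U_\delta$ are holomorphic and locally bounded functions of $s$. The function $U_g$ is also holomorphic in $s$. By Vitali's theorem, it suffices to treat a fixed real $s\in(0,s_0)$, with $s_0>0$ small.

Now $|\lambda|=1$, so the $U_\delta$ are uniformly bounded by the maximum principle. Along a subsequence, $\ell_\lambda(g)\to c$ and $U_\delta\to V$, where $V$ is bounded and harmonic and $V\circ T=\lambda V$. By (IP), $V$ has boundary values $g-c$ for $\theta\in(0,2\pi)$. Separation of variables gives
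$$V=c_0'\zeta^s+\sum_{k\ge1}\big(c_k'\zeta^{k+s}+c_{-k}'\bar\zeta^{\,k-s}\big).$$
Since $s<1-s$, on the circle $|\zeta|=\rho$ we have $V=\rho^s(c_0'e^{is\theta}+o(1))$ as $\rho\to0$.

Let $\ell^\rho_\lambda$ be the functional of Lemma 6 for $B(z,\rho R)$. It annihilates the boundary values of $U_\delta$, because $U_\delta$ is pinned. Its norm is bounded independently of $\rho$ and $\delta$. Moreover, for $s_0$ small,
$$|\ell^\rho_\lambda(e^{is\theta})-1|\le2\pi Cs\le\tfrac12 .$$
Letting $\delta\to0$ and then $\rho\to0$ gives $c_0'=0$. This forces $c=\ell(g)$ and $V=U_g$. ∎

## 4. Twisted Kasteleyn operators

### 4.1 Determinants

Fix an orientation of each edge of $\Gamma$. Functions on white vertices are then *forms*, that is, antisymmetric functions $\omega$ on oriented edges. At vertices $v$ and faces $f$ of $\Gamma$, define
$$K\omega(v)=\sum_{e\text{ out of }v}c(e)\omega(e),\qquad K\omega(f)=\sum_{e\in\partial f}\omega(e).$$
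The four signs around each face of $\mathcal G$ have product $-1$, so $K$ is a Kasteleyn matrix. By Kasteleyn's theorem on the torus (see [CR]), the sign of a matching in $\det K$ depends only on $P$ modulo $2$. Denote it by $\sigma(P)=\pm1$.

A *chain* $\Upsilon$ is a finite complex linear combination of oriented polygonal curves. Write its boundary as $\mathbf t=\sum t_j\delta_{z_j}$, and put $\alpha=(\int_\Upsilon dx_1,\int_\Upsilon dx_2)$. The $z_j$ are the *marked points* and the $t_j$ are their *charges*. Zero charges are allowed. Every pair $(\mathbf t,\alpha)$ with $\sum t_j=0$ arises in this way.

Extend $n_\gamma$ and $H_\gamma$ linearly to chains. Let $K_\Upsilon$ be $K$ with the weight of each edge $bw$ multiplied by $e^{n_\Upsilon(bw)}$. Up to a deterministic constant, $H_\Upsilon$ equals $\alpha\cdot P+\sum t_j\varphi(z_j)$. So $\det K_\Upsilon$ is a nonzero multiple of
$$\mathcal Z(\mathbf t,\alpha)=\mathbb E\Big[\sigma(P)\,e^{\alpha\cdot P+\sum t_j\varphi(z_j)}\Big].$$
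When $\mathcal Z\ne0$, let $\langle\cdot\rangle_{\mathbf t,\alpha}$ be the normalised expectation with this complex weight. Then
$$\langle H_\gamma\rangle_{\mathbf t,\alpha}=\operatorname{Tr}(K_\Upsilon^{-1}\dot K),\qquad \dot K=\partial_\varepsilon K_{\Upsilon+\varepsilon\gamma}\big|_{\varepsilon=0}. \tag{4.1}$$

### 4.2 Null forms

A form is *null* in an open set $O$ if $K_\Upsilon\omega=0$ at all black vertices at distance more than $\delta$ from the complement of $O$.

In a disc without marked points, $n_\Upsilon(bw)=\vartheta(b)-\vartheta(w)$. Here $\vartheta$ is locally constant off the curves, and across each curve it jumps from right to left by that curve's coefficient. Null forms there are exactly the forms $e^\vartheta dU$ with $U$ discrete harmonic.

Near a marked point $z$ of charge $t$, the same holds on the cover of the punctured disc, with $\vartheta\circ T=\vartheta-t$. There is one further equation, at the face of $\Gamma$ containing $z$, which reads $U(To)=U(o)$. Normalise $U(o)=0$. Then $U\circ T-e^tU$ is constant and vanishes at $o$. Thus **null forms near $z$ correspond to pinned $e^t$-harmonic functions**. We write $s=t/(2\pi i)$.

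For a disc $D$ centred at $z$, with no other marked point in its closure, define two linear maps.

* $\mathcal Sg=e^\vartheta dU$, where $U$ is the function of Lemma 6. This form is null in every smaller concentric disc.
* For $\omega$ null near $\overline D$, the vector $\beta\omega\in\mathbb C^Y$ lists the values of a primitive of $e^{-\vartheta}\omega$ at the terminal vertices of the exits. It is normalised to vanish at the first exit.

By uniqueness in Lemma 6,
$$\mathcal S\beta\omega=\omega\quad\text{inside }D. \tag{4.2}$$

From now on we consider chains $\Upsilon_\delta$ whose coefficients and polygons converge. The limiting marked points are distinct, and the limiting charges satisfy $|\Im t_j|<\pi$. The additive constants in $\vartheta$ are chosen to converge.

Null forms are called *bounded*, or *convergent*, in $O$ if on each closed disc in $O$ without marked points their functions $U$ are bounded, or uniformly convergent, up to additive constants.

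A continuum form $a\,du+b\,d\bar u$ is *admissible* if it is locally $e^\vartheta dU$, where $U$ is harmonic away from the marked points and has the form (3.3) near them. Near a marked point this means that $e^{-\vartheta}(u-z)^{-s}a$ is holomorphic and $e^{-\vartheta}(\bar u-\bar z)^{s}b$ is antiholomorphic. The maps $\mathcal S,\beta$ and the identity (4.2) have evident continuum versions.

Lemmas 5, 6 and 8, Proposition 9 and (4.2) give two facts.

**(N1)** Forms that are null near $\overline D$ and bounded near $\partial D$ are bounded in $D$.

**(N2)** Bounded null forms have convergent subsequences, and the limits are admissible.

### 4.3 The continuum kernel

Let $k=-4\pi^2\partial G$. Then $k(u)-1/u$ is smooth near $0$, and $\bar\partial k=\pi(\delta_0-1/\Im\tau)$. Put
$$F(u)=\frac1{2\pi i}\int_\Upsilon k(w-u)\,dw,\qquad F^*(u)=-\frac1{2\pi i}\int_\Upsilon\overline{k(w-u)}\,d\bar w .$$
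Both functions have the same jumps as $\vartheta$. Near a marked point, $F-\vartheta-s\log(u-z)$ and $F^*-\vartheta+s\log(\bar u-\bar z)$ are smooth. Off the curves,
$$\bar\partial F=\kappa:=\frac{\alpha_1+\tau\alpha_2}{2i\Im\tau},\qquad \partial F^*=\kappa^*:=-\frac{\alpha_1+\bar\tau\alpha_2}{2i\Im\tau},$$
$$F-F^*=2\pi i\,G*\mathbf t,\qquad\text{where } G*\mathbf t=\sum_j t_jG(\cdot-z_j). \tag{4.3}$$
Hence $a\,du+b\,d\bar u$ is admissible exactly when $e^{-F}a$ and $e^{-F^*}b$ extend smoothly and are annihilated by $\bar\partial+\kappa$ and $\partial+\kappa^*$ respectively.

Let $\Omega$ be the set of $\alpha$ for which both of these operators are invertible on $\Sigma$. In the linear coordinates $(\kappa,\kappa^*)$, Fourier series show that $\Omega$ is a product of two complements of lattices. It is open and connected, and it contains a dense subset of $i\mathbb R^2$. For $\alpha\in\Omega$, the only form admissible on all of $\Sigma$ is zero.

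For $\alpha\in\Omega$, solve $(\bar\partial+\kappa)E_\kappa=\pi\delta_0$ on $\Sigma$. The function
$$\hat E_\kappa(u)=e^{\kappa\bar u}E_\kappa(u)=1/u+r(\kappa)+O(u)$$
is meromorphic on $\mathbb C$, with poles at the lattice points. Define
$$J(u,w)=e^{F(u)-F(w)}E_\kappa(u-w).$$
Define $J^*$ and $r^*(\kappa^*)$ in the same way for the antiholomorphic part.

### 4.4 A jump problem

**Lemma 10.** *Suppose the limiting $\alpha$ lies in $\Omega$. Then $K_\Upsilon$ is invertible for small $\delta$.*

*Let $D_1\Subset D_2$ be concentric discs, with no marked point in the closure of $A=D_2\setminus\overline D_1$. Every form $\eta$ null in $A$ is uniquely $\eta^{\rm out}-\eta^{\rm in}$, with $\eta^{\rm out}$ null in $\Sigma\setminus\overline D_1$ and $\eta^{\rm in}$ null in $D_2$.*

*If $\eta$ is bounded, so are $\eta^{\rm out}$ and $\eta^{\rm in}$. If $\eta$ converges, they converge to the unique admissible decomposition of its limit.*

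*Proof.* Let $\mathcal C$ be the middle circle of $A$, and consider any decomposition of $\eta$. Remove small neighbourhoods of the marked points from the closed exterior of $\mathcal C$. Cover the rest by finitely many discs whose closures avoid $\overline D_1$ and the marked points. Do the same for the closed interior of $\mathcal C$, using discs compactly contained in $D_2$.

Let $M_\delta$ be the largest oscillation of the functions $U$ of $\eta^{\rm out}$ on the first family of discs and of $\eta^{\rm in}$ on the second. If $M_\delta$ and $\eta$ are bounded, then both forms are bounded in their whole domains. This follows from (N1) near the marked points, and from $\eta=\eta^{\rm out}-\eta^{\rm in}$ in $A$.

Suppose that along a subsequence either $\eta$ is bounded and $M_\delta\to\infty$, or $\eta=0$ and $M_\delta\ne0$. Divide by $M_\delta$ and apply (N2). The two limits agree on $A$ and give a nonzero admissible form on $\Sigma$. This contradicts $\alpha\in\Omega$.

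An element of $\ker K_\Upsilon$ is a decomposition of $\eta=0$. For small $\delta$ it therefore has $M_\delta=0$, and it vanishes near the marked points too, by (4.2). So $K_\Upsilon$ is invertible and decompositions are unique.

For existence, let $\chi$ be the indicator of the interior of $\mathcal C$. Solve for $\omega$ with $K_\Upsilon\omega=-K_\Upsilon(\chi\eta)$ near $\mathcal C$ and $K_\Upsilon\omega=0$ elsewhere. Then take $\eta^{\rm out}=\omega+\chi\eta$ and $\eta^{\rm in}=\omega-(1-\chi)\eta$.

Boundedness was proved above. Convergence follows from (N2) and uniqueness in the continuum. ∎

By the Plemelj formula, the continuum decomposition of $a\,du$ is given, on either side of $\mathcal C$, by
$$\frac1{2\pi i}\oint_{\mathcal C}J(u,w)\,a(w)\,dw. \tag{4.4}$$

## 5. Comparing two twists

For $\alpha\in\Omega$, define the constant one-form
$$m_\alpha=\frac1{2\pi i}\Big[\big(r(\kappa)+\kappa^*\big)du-\big(r^*(\kappa^*)+\kappa\big)d\bar u\Big].$$

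**Proposition 11.** *Let $(\mathbf t,\alpha)$ and $(\tilde{\mathbf t},\tilde\alpha)$ converge as in §4.2, with limiting $\alpha,\tilde\alpha\in\Omega$. Let $D$ be an embedded disc centred at $z$. Suppose both configurations have the same charge at $z$, possibly zero, and no other marked point in $\overline D$. Let $\gamma$ be a segment from $z'$ to $z$, where $z'$ converges to a point of $D\setminus\{z\}$. Then*
$$\langle H_\gamma\rangle_{\mathbf t,\alpha}-\langle H_\gamma\rangle_{\tilde{\mathbf t},\tilde\alpha}\longrightarrow\big[G*(\mathbf t-\tilde{\mathbf t})\big]_{z'}^{z}+\int_\gamma(m_\alpha-m_{\tilde\alpha}).$$

*Proof.* Represent the configurations by chains $\Upsilon,\tilde\Upsilon$ which, near $\overline D$, are the same multiple of one ray ending at $z$ and not containing $\gamma$. Write $K,\tilde K$ for their matrices. Both have the same $\dot K$. By (4.1), the left side is $\operatorname{Tr}M$, where
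$$M=(K^{-1}-\tilde K^{-1})\dot K .$$
The form $M\omega$ is null in $D$ and depends only on the values of $\omega$ next to $\gamma$. Choose concentric discs with $\gamma\subset D_1\Subset D_2\Subset D_3\Subset D$.

**Step 1: the limit of $\tilde K^{-1}\dot K$.** Let $\omega$ be null in $D_2$. Apply Lemma 10 to $\eta=\omega$ on $D_2\setminus\overline D_1$, with the chain $\tilde\Upsilon+\varepsilon\gamma$ and $|\varepsilon|\le\varepsilon_0$ small. That lemma allows $\delta$-dependent parameters, so its conclusions are uniform in $\varepsilon$.

The decomposition is holomorphic in $\varepsilon$, and at $\varepsilon=0$ it is $\eta^{\rm out}=0$, $\eta^{\rm in}=-\omega$. The two derivatives at $\varepsilon=0$ glue to a global form $\dot\eta$ with $\tilde K\dot\eta=\dot K\omega$. By Cauchy's formula in $\varepsilon$, the form $\tilde K^{-1}\dot K\omega$ is bounded outside $\overline D_1$ if $\omega$ is bounded, and converges there if $\omega$ converges.

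Suppose $\omega\to a\,du+b\,d\bar u$. For $u$ outside $\mathcal C$, the integrand of (4.4) for the chain $\tilde\Upsilon+\varepsilon\gamma$ is holomorphic in $w$ inside $\mathcal C$, off $\gamma$. Its left boundary value on $\gamma$ is $e^{-\varepsilon}$ times its right boundary value. Its singularities at the ends of $\gamma$ have exponents $O(\varepsilon)$, so they are integrable.

Collapsing the contour onto $\gamma$ gives $1-e^{-\varepsilon}$ times the integral along the right side. Differentiating at $\varepsilon=0$, the $du$-coefficient of the limit of $\tilde K^{-1}\dot K\omega$ is
$$\frac1{2\pi i}\int_\gamma\tilde J(u,w)\,a(w)\,dw .$$

**Step 2: the limit of $M$.** In $D$ we have $F-\tilde F=(\kappa-\tilde\kappa)\bar u+q(u)$ with $q$ holomorphic. Therefore
$$(J-\tilde J)(u,w)=e^{\tilde F(u)-\tilde F(w)-\tilde\kappa(\bar u-\bar w)}\Big[e^{q(u)-q(w)}\hat E_\kappa(u-w)-\hat E_{\tilde\kappa}(u-w)\Big].$$
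The bracket is holomorphic on $D\times D$. So $(J-\tilde J)(u,w)\,du$ is admissible in $D$, and
$$(J-\tilde J)(w,w)=q'(w)+r(\kappa)-r(\tilde\kappa). \tag{5.1}$$

Apply Lemma 10 with the chain $\Upsilon$ to $\eta=\tilde K^{-1}\dot K\omega$ on $D\setminus\overline D_1$. Its decomposition is $\eta^{\rm out}=K^{-1}\dot K\omega$ and $\eta^{\rm in}=M\omega$. Thus $M\omega$ is bounded in $D$ when $\omega$ is bounded. When $\omega$ converges, uniqueness of the admissible decomposition shows that $M\omega$ converges to
$$\Big(\frac1{2\pi i}\int_\gamma(J-\tilde J)(u,w)a(w)\,dw\Big)du-\Big(\frac1{2\pi i}\int_\gamma(J^*-\tilde J^*)(u,w)b(w)\,d\bar w\Big)d\bar u. \tag{5.2}$$

**Step 3: approximating the trace.** Use $\mathcal S$, $\beta$ and $Y$ for the disc $D_3$. By (4.2) and cyclicity of the trace, $\operatorname{Tr}M=\operatorname{Tr}(\beta M\mathcal S)$.

For $g\in\mathbb C^Y$, let $V_g$ be the primitive of $e^{-\vartheta}M\mathcal Sg$, normalised as in the definition of $\beta$. Write $V_y$ when $g$ is the indicator of $y$, and write $y^+$ for the terminal vertex of $y$. Then
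$$\operatorname{Tr}M=\sum_{y\in Y}V_y(y^+).$$

Let $\mathcal N$ be a small fixed neighbourhood of the lifted arc $0\le\theta\le2\pi$ of $\partial D_3$. The $V_g$ are harmonic in $\mathcal N$. By Lemma 8 and Step 2, $|V_g|\le C\|g\|_\infty$ there. Equivalently,
$$\sum_y|V_y(v)|\le C\qquad(v\in\mathcal N). \tag{5.3}$$

Cover the arc by finitely many discs $O$ whose triples $3O$ lie compactly in $\mathcal N$. Let $p_O$ be the exit distribution of $3O$ from a vertex nearest its centre. Apply Lemma 5 to the probability of leaving $3O$ at a given vertex, as a function of the starting point. This shows that, for harmonic $V$, for $v\in O$ and for $|v-v'|\le\epsilon$,
$$|V(v)-V(v')|\le o(1)\sum_x p_O(x)|V(x)|,$$
where $o(1)\to0$ as $\delta\to0$ and then $\epsilon\to0$. Summing over $y$ and using (5.3) gives
$$\sum_y\ \max_{|v-y^+|\le\epsilon}|V_y(y^+)-V_y(v)|=o(1). \tag{5.4}$$

Take a finite continuous partition of unity $(\chi_i)$ on $[0,2\pi]$ with small supports. Choose $\theta_i\in\operatorname{supp}\chi_i$, and vertices $v_i$ tending to the point of the arc with argument $\theta_i$. By (5.4),
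$$\operatorname{Tr}M-\sum_iV_{\chi_i}(v_i)=\sum_{y,i}\chi_i(y)\big(V_y(y^+)-V_y(v_i)\big)$$
tends to zero as $\delta\to0$ and then the supports shrink.

**Step 4: evaluating the trace.** For a fixed partition, $\sum_iV_{\chi_i}(v_i)$ converges, by Proposition 9 and (5.2). Let $a_g$ be the $du$-coefficient of the continuum form $\mathcal Sg$, and put
$$g_w=\beta\big[(J-\tilde J)(u,w)\,du\big],\qquad \hat g_w=\sum_ig_w(\theta_i)\chi_i .$$
The first term of (5.2) contributes $\frac1{2\pi i}\int_\gamma a_{\hat g_w}(w)\,dw$ to the limit.

As the supports shrink, $\hat g_w\to g_w$ uniformly. On $\gamma$ we have $|a_g(w)|\le C|e^{F(w)}|\,\|g\|_\infty$ and $\|g_w\|_\infty\le C|e^{-F(w)}|$, so dominated convergence applies. By the continuum version of (4.2), $a_{g_w}(w)=(J-\tilde J)(w,w)$. The second term of (5.2) is treated in the same way. Hence
$$\operatorname{Tr}M\to\frac1{2\pi i}\int_\gamma(J-\tilde J)(w,w)\,dw-\frac1{2\pi i}\int_\gamma(J^*-\tilde J^*)(w,w)\,d\bar w .$$
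Insert (5.1) and its antiholomorphic analogue, and use (4.3). This gives the stated limit. ∎

## 6. Proofs of Theorem 1 and Corollary 2

Lemma 10 and Proposition 11 hold along all convergent sequences of parameters. By compactness they hold uniformly for separated marked points, charges in $\mathcal T$, and $\alpha$ in compact subsets of $\Omega$.

**Step 1: two comparisons.** Cut cycles in the classes $1$ and $\tau$, avoiding the marked points, into short segments. Summing Proposition 11 over these segments gives
$$\langle P\rangle_{\mathbf t,\alpha}-\langle P\rangle_{\tilde{\mathbf t},\tilde\alpha}=\Big(\int_0^1(m_\alpha-m_{\tilde\alpha}),\ \int_0^\tau(m_\alpha-m_{\tilde\alpha})\Big)+o(1). \tag{6.1}$$

Put
$$\psi_{\mathbf t,\alpha}(z)=\langle\varphi(z)\rangle_{\mathbf t,\alpha}-\sum_{j:\,z_j\ne z}t_jG(z-z_j).$$
Suppose that $\mathbf t$ and $\tilde{\mathbf t}$ have equal charges at each of two separated points $z,w$, and that their other marked points stay away from $z$ and $w$. Sum Proposition 11 along a curve from $w$ to $z$ avoiding those other points. On passing from $h$ to $\varphi$, the term $\int(m_\alpha-m_{\tilde\alpha})$ cancels against (6.1), because $m_\alpha$ is a constant form. Thus
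$$\psi_{\mathbf t,\alpha}(z)-\psi_{\mathbf t,\alpha}(w)=\psi_{\tilde{\mathbf t},\tilde\alpha}(z)-\psi_{\tilde{\mathbf t},\tilde\alpha}(w)+o(1). \tag{6.2}$$

**Step 2: the one-point factors.** Fix $\alpha^0\in\Omega$. For each $z$, choose $z^\dagger$ within $\delta$ of $z+1/2$ and $z^*$ within $\delta$ of $z+\tau/2$. With $\mathbf r=t(\delta_z-\delta_{z^\dagger})$, define
$$A_\delta(z,t)=\psi_{\mathbf r,\alpha^0}(z)-\psi_{\mathbf r,\alpha^0}(z^*)+\psi_{0,\alpha^0}(z^*),\qquad C_\delta(z,t)=\exp\int_0^tA_\delta(z,t')\,dt' .$$
By Lemma 10, these are holomorphic in $t\in\mathcal T$ for small $\delta$.

Given $(\mathbf t,\alpha)$ with $\alpha\in\Omega$, take $w$ away from all the points $z_j,z_j^\dagger,z_j^*$. Let $\mathbf r_j=t_j(\delta_{z_j}-\delta_{z_j^\dagger})$. Apply (6.2) to $\mathbf t,\mathbf r_j$ at $z_j,w$, and then to $\mathbf r_j,0$ at $z_j^*,w$. This gives
$$\psi_{\mathbf t,\alpha}(z_j)=A_\delta(z_j,t_j)+\psi_{\mathbf t,\alpha}(w)-\psi_{0,\alpha^0}(w)+o(1).$$
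The terms at $w$ do not depend on $j$, and $\sum t_j=0$. Hence, uniformly for $\rho\in[0,1]$,
$$\frac d{d\rho}\log\mathcal Z(\rho\mathbf t,\alpha)=\sum_jt_j\langle\varphi(z_j)\rangle_{\rho\mathbf t,\alpha}=\sum_jt_jA_\delta(z_j,\rho t_j)+2\rho\sum_{j<k}t_jt_kG(z_j-z_k)+o(1).$$
Integrating in $\rho$, we obtain, locally uniformly in $\alpha\in\Omega$,
$$\frac{\mathcal Z(\mathbf t,\alpha)}{\prod_jC_\delta(z_j,t_j)}=\mathcal Z(0,\alpha)\exp\Big(\sum_{j<k}t_jt_kG(z_j-z_k)+o(1)\Big). \tag{6.3}$$

**Step 3: the periods.** There are finitely many possible sign functions $\sigma$, so we may work along a subsequence on which $\sigma$ is fixed. Put $f_\delta(\alpha)=\mathcal Z(0,\alpha)$ and $f(\alpha)=\mathbb E[\sigma(P_\infty)e^{\alpha\cdot P_\infty}]$.

By [DG], $P\to P_\infty$ in law on $\mathbb Z^2$, and hence in total variation. So $f_\delta\to f$ uniformly on $i\mathbb R^2$. The entire function $f$ has nonzero Fourier coefficients, so we can choose $\alpha^1\in\Omega\cap i\mathbb R^2$ with $f(\alpha^1)\ne0$.

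By (6.1), $\nabla\log f_\delta-\nabla\log f_\delta(\alpha^1)$ converges locally uniformly on $\Omega$. Integrate it along short segments from $\alpha^1$ in the two imaginary coordinate directions. The increments of $\log f_\delta$ along these segments converge, so $\nabla\log f_\delta(\alpha^1)$ converges.

It follows that $f_\delta$ converges locally uniformly on the connected set $\Omega$. The limit is holomorphic and agrees with $f$ on $\Omega\cap i\mathbb R^2$, so it equals $f$.

**Step 4: all $\alpha$, and removal of the sign.** By (6.3) and Step 3, the entire functions
$$\alpha\longmapsto\frac{\mathcal Z(\mathbf t,\alpha)}{\prod_jC_\delta(z_j,t_j)}-f(\alpha)\exp\Big(\sum_{j<k}t_jt_kG(z_j-z_k)\Big) \tag{6.4}$$
tend to zero locally uniformly on $\Omega$, uniformly in $\mathbf t$. In the coordinates $(\kappa,\kappa^*)$, every compact set lies in a polydisc whose distinguished boundary is contained in $\Omega$. By the maximum principle, the convergence holds locally uniformly on $\mathbb C^2$.

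Finally, write $\sigma(P)=\sum_{\epsilon\in\{0,1\}^2}c_\epsilon e^{i\pi\epsilon\cdot P}$. Evaluate (6.4) at $\alpha+i\pi\epsilon$, multiply by $c_\epsilon$, and sum over $\epsilon$. Since $\sigma^2=1$, this proves Theorem 1. ∎

**Proof of Corollary 2.** Apply Theorem 1 with charges $t_j$ at $z_j$ and $-t_j$ at $z_j'$. Do this once for all the pairs together, and once for each pair alone with $\alpha=0$. The factors $C_\delta$ cancel in the ratio, which gives the first formula.

Differentiate that formula once in each $t_j$ at $0$, using Cauchy's estimates for the error. Since $\mathbb Ee^{t_jX_j}=1+O(t_j^2)$, the denominator does not contribute. This gives the second formula. ∎

## 7. Convergence as a distribution

### Proof of Theorem 3

Assume 1. For an integer $p\ge1$, the triangle inequality gives
$$\|V_N(f)\|_{2p}^2\le\sum_Q\Big\|\int_Qf\varphi\Big\|_{2p}^2 .$$
As $\delta\to0$, the right side tends to a constant times $\sum_Q\operatorname{Var}(\int_Qf\Phi)$, which is $O(N^{-2}\log N)$. This proves 2.

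Assume 2. Since $\varphi$ has zero average,
$$X:=\int f\varphi=\iint f(z)\big(\varphi(z)-\varphi(z')\big).$$
So $X^k$ is an integral over $2k$ points. Let $X_{N,k}$ be the part of this integral where the closed cells containing the points are pairwise disjoint.

Let $q$ be a monomial in two variables. Corollary 2, differentiated in $\alpha$, and the integrability of $G$ give
$$\lim_{N\to\infty}\lim_{\delta\to0}\mathbb E\big[q(P)X_{N,k}\big]=\mathbb E[q(P_\infty)]\ \mathbb E\Big[\Big(\int f\Phi\Big)^k\Big]. \tag{7.1}$$

To estimate $X^k-X_{N,k}$, expand the $k$ differences and the product $\prod_{i<j}(1-\mathbf 1\{Q_i\text{ touches }Q_j\})$. Each resulting term is indexed by a graph on the $2k$ points with at least one edge, and it factorises over the components of that graph.

Each point carries one of the weights $\int_Qf\varphi$, $\int_Q\varphi$, $\int_Qf$ or $\int_Q1$, and exactly $k$ of these weights are random. An isolated point contributes $X$, $0$ or a bounded constant. In a larger component the cells differ by boundedly many translations. By Hölder's inequality, that component is at most a constant times the product of the $\ell^2$ norms of its weights.

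The deterministic weights have $\ell^2$ norm $O(1/N)$. With $V=V_N(f)+V_N(1)$, we obtain
$$|X^k-X_{N,k}|\le C_{k,f}\Big(N^{-2}|X|^k+\sum_{j<k}|X|^jV^{k-j}\Big). \tag{7.2}$$

Take $k$ even and $N$ large and fixed. Then (7.2), Young's inequality and the convergence of $\mathbb EX_{N,k}$ show that $\limsup_\delta\mathbb EX^k<\infty$. The moments of $P$ are bounded by Theorem 1. By (7.2), Hölder's inequality and condition 2, we have for every $k$
$$\lim_{N\to\infty}\limsup_{\delta\to0}\mathbb E\big|q(P)(X^k-X_{N,k})\big|=0 .$$
Together with (7.1), this proves 1. ∎

### Proof of Theorem 4

Start from the square grid $n^{-1}\mathbb Z^2/\mathbb Z^2$. Its scalar component $\varphi^0$ converges to $\Phi$ by [D, §5].

At each vertex $v_0$, place nested triangles $\Delta_1\supset\dots\supset\Delta_M$ inside the face of $\mathcal G$ to its north-east. The triangle $\Delta_i$ has $v_{i-1}$ and $v_i$ as two of its vertices, and $\Delta_{i+1}\setminus\{v_i\}$ lies in the interior of $\Delta_i$. Use translates of one such figure at all vertices. Give $\Delta_1$ area $A=n^{-2}/100$, and give $\Delta_M$ area at least $(1-1/n)A$.

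Add the sides of all the triangles to the graph, with unit weights. The degrees are at most $6$. The new walk is the simple random walk on the grid with added closed excursions of diameter $O(1/n)$. So (IP) holds for any choice of $M=M(n)$.

For each $i$, consider the following block of the new Temperleyan graph. Its white vertices are the three sides of $\Delta_i$. Its black vertices are the two vertices of $\Delta_i$ other than $v_{i-1}$, together with the face just inside $\partial\Delta_i$.

The black vertices of block $M$ have no neighbours outside that block, so the block is matched within itself. By downward induction on $i$, so is every block. Each block is a $2\times3$ grid and has three matchings. The dimer measure is therefore the product of the original measure and independent uniform matchings of the blocks.

It follows that, up to an additive constant, $\varphi=\varphi^0+\sum\xi$. The sum runs over the blocks, and their centred heights $\xi$ are independent of each other and of $\varphi^0$.

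The height of block $i$ is supported in $\Delta_i$ and bounded by $1$. For $i<M$, the triangle $\Delta_M$ lies in the bounded face of the block at $v_i$. On that face the height is constant. Up to sign, it is the centred indicator of an edge present in two of the three matchings, so it has variance $2/9$.

For smooth mean-zero $f$, the variables $\int f\xi$ are thus independent, centred and $O(n^{-2})$. As $n,M\to\infty$, their total variance is
$$\tfrac29\,n^2MA^2\Big(\int f^2+o(1)\Big).$$
Choose $M$ so that $\frac29n^2MA^2\to\varsigma^2$. Lindeberg's theorem gives the first assertion. If instead $n^2MA^2\to\infty$, the sum is asymptotically normal with diverging variance, which gives the second. ∎
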